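\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\tp}{tp}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\0}{\emptyset}
\renewcommand{\phi}{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\title[On amalgamation of definable types]{On amalgamation of definable types in VC-minimal and weakly o-minimal theories}
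\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a VC-minimal, and in particular NIP, theory in which definable types are uniformly definable but cannot be amalgamated. This answers a question of Hils and Mennuni and a question of Cubides Kovacsics, Hils and Ye. We show, on the other hand, that definable types can be amalgamated in every weakly o-minimal theory.
\end{abstract}

\maketitle

\section{Introduction}

In a stable theory every type over a model is definable. In unstable theories the definable types are a proper subclass, which often has a geometric meaning of its own. For algebraically closed valued fields, for example, Hrushovski and Loeser \cite{HL} use spaces of definable types as counterparts of Berkovich spaces.

In this paper we study whether the class of definable types is closed under amalgamation. Let $\CU$ be a monster model. Recall that a global type $p(x)\in S(\CU)$ is \emph{definable} if for every formula $\phi(x,u)$ the set $\{m\in \CU: \phi(x,m)\in p\}$ is definable. We call this set the \emph{$\phi$-definition} of $p$.

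\begin{definition}\label{AP}
A complete theory has \emph{amalgamation of definable types} if, whenever $q_1(x,y)$ and $q_2(x,z)$ are global definable types with the same restriction to $x$, some global definable type $r(x,y,z)$ contains $q_1\cup q_2$.
\end{definition}

The property comes from the work of Cubides Kovacsics, Hils and Ye \cite{CHY}, who extend Poizat's beautiful pairs \cite{Poizat} to unstable theories. It is needed in order to construct beautiful pairs for the class of all definable types, and it is verified in \cite{CHY} for several theories, including algebraically closed valued fields. One purpose of these pairs is to show that spaces of definable types are strictly pro-definable. Pro-definability itself rests on the following condition, studied in \cite{CY}:

\begin{definition}
A theory has \emph{uniform definability of definable types} if for every $\phi(x,u)$ there is a formula $\psi(u,w)$ such that the $\phi$-definition of every definable type is given by an instance of $\psi$.
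\end{definition}

It is asked in \cite[Question 9.3.1]{CHY} whether a theory with uniform definability of definable types can fail amalgamation. Hils and Mennuni \cite{HM} gave the first example of a theory without amalgamation. As they point out, definable types are not uniformly definable in their example, so it answers the question only in part. They ask further \cite[Question 2.5]{HM} whether amalgamation can fail in an NIP theory.

We answer both questions with one example. Following Adler \cite{Adler}, a one-sorted theory is \emph{VC-minimal} if there is a collection of $\0$-definable families of unary sets, called \emph{balls}, such that in every model any two balls are nested or disjoint, and every definable unary set is a boolean combination of balls. VC-minimal theories are dp-minimal, and therefore NIP (see \cite{Adler, DGL}).

\begin{introtheorem}\label{main}
There is a VC-minimal theory that has uniform definability of definable types and does not have amalgamation of definable types. The failure is witnessed by types $q_1(x,y)$, $q_2(x,z)$ in which $x,y,z$ are single variables.
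\end{introtheorem}

The way in which the two types conflict is due to Hils and Mennuni. Two points lying over the same infinite level determine a node of a binary tree, and the branch below that node is not definable. A discrete binary tree with a level map was used earlier by Chernikov and Simon \cite[Section 2]{CS} to produce a non-forking formula lying in no definable type.

What is new here is the map from pairs of points to the tree. We make each level of the tree a group, and let the points over that level form a torsor under it. The map is then subtraction. The groups at different levels are linked by truncation, whereas the torsors are not linked at all. So a single point at an infinite level has no visible relation to the ground model, but the difference of two such points does. The resulting structure is simple enough to allow a complete description of its definable types (Proposition \ref{classify}).

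Among the standard examples of VC-minimal theories are the \emph{weakly o-minimal} ones \cite{MMS}. These are the theories of linearly ordered structures such that, in every model, each definable unary set is a finite union of convex sets. For them we prove:

\begin{introtheorem}\label{wom}
Every weakly o-minimal theory has amalgamation of definable types, for tuples of variables of any small length.
\end{introtheorem}

Section \ref{sec-example} introduces the example and shows that it is VC-minimal. In Section \ref{sec-types} we classify its definable types and complete the proof of Theorem \ref{main}. Section \ref{sec-wom}, which is independent of the other two, contains the proof of Theorem \ref{wom}.

\section{The example}\label{sec-example}

It is convenient to begin with a three-sorted structure $\CM$. One of the sorts will later be regarded as imaginary.

\begin{definition}
The sorts of $\CM$ are
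\[
\Gamma=\Nn,\qquad G=\bigsqcup_{n\ge 0}G_n,\qquad D=\bigsqcup_{n\ge 1}D_n,
\]
where $G_n$ and $D_n$ are disjoint copies of $\Ff_2^n$. We view their elements as strings with positions $0,\dots,n-1$. The language consists of the following.
\begin{enumerate}
\item On $\Gamma$: the order, $0$, the successor and the predecessor (with $0-1=0$).
\item The \emph{level} maps $\ell$, taking the value $n$ on $G_n$ and on $D_n$, and the map $n\mapsto 0_n$, where $0_n\in G_n$ is the zero string.
\item An addition on $G$. To compute $g+h$, truncate both strings to the smaller of the two levels and add them coordinatewise.
\item The map $v:G\to\Gamma$, where $v(g)$ is the position of the first non-zero digit of $g$, and $v(0_n)=n$.
\item The translations $D_n\times G_n\to D_n$, written $d+g$, and the differences $D_n\times D_n\to G_n$, written $d-e$. On arguments of different levels we put $d+g=d$ and $d-e=0_0$.
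\item A predicate $A$ for the elements of $D$ whose digit in position $0$ is $0$.
\end{enumerate}
Let $T=\mathrm{Th}(\CM)$. We write $B$ for $D\setminus A$, and put $\ell(\gamma)=\gamma$ for $\gamma\in\Gamma$.
\end{definition}

Truncation on $G$ is given by a term, namely $g|\delta:=g+0_\delta$. We say that $g$ \emph{extends} $h$ if $g|\ell(h)=h$. The language has no symbol for truncation on $D$.

The number $v(g+h)$ is the length of the longest common initial segment of $g$ and $h$. The following statements are clear in $\CM$, and hence hold in all models of $T$.

\begin{enumerate}
\item[(P1)] Addition on $G$ is associative and commutative, and $g+g=0_{\ell(g)}$. We have $v(g|\delta)=\min\{v(g),\delta\}$. Moreover, $g=h$ if and only if $\ell(g)=\ell(h)=v(g+h)$.
\item[(P2)] The least of $v(g+h)$, $v(h+k)$, $v(k+g)$ occurs at least twice. Also, $v(g+h)\ge\min\{v(g),v(h)\}$.
\item[(P3)] Each $g\in G_\delta$ has exactly two extensions of level $\delta+1$, and it has an extension of every level $\gamma\ge \delta$.
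\item[(P4)] For $\gamma>0$ the set $D_\gamma$ is a $G_\gamma$-torsor meeting both $A$ and $B$. Two points $d,e\in D_\gamma$ are both in $A$ or both in $B$ if and only if $v(d-e)>0$.
\item[(P5)] Definable subsets of $\Gamma$ satisfy induction, and those that are non-empty and bounded have a maximum.
\end{enumerate}

\subsection{Quantifier elimination}
We write $\la X\ra$ for the substructure generated by $X$. If $S$ is a substructure of a model of $T$ then $\Gamma(S)$ contains $\Nn$ and is closed under $\pm1$.

\begin{lemma}\label{steps}
Let $\CN,\CN'\models T$, let $S$ be a substructure of $\CN$, and let $f:S\to\CN'$ be an embedding. In each of the following cases $f$ extends to an embedding of $\la S,a\ra$ sending $a\in\CN$ to $a'\in \CN'$.
\begin{enumerate}
\item[(a)] $a\in\Gamma$, and $a'$ realises the image under $f$ of the cut of $a$ over $\Gamma(S)$.
\item[(b)] $a\in G$, the values $\ell(a)$ and $v(a+t)$, for $t\in G(S)$, all lie in $\Gamma(S)$, and $a'\in G$ satisfies
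\[
\ell(a')=f(\ell(a)),\qquad v(a'+f(t))=f(v(a+t))\quad\text{for all } t\in G(S).
\]
\item[(c)] $a\in D$, $\ell(a)\in\Gamma(S)$, no element of $D(S)$ has level $\ell(a)$, and $a'\in D$ has level $f(\ell(a))$ and satisfies $A(a')\leftrightarrow A(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), equality in $G$ is determined by $+$, $\ell$ and $v$. By (P4), equality in $D$ is determined by levels and differences, and $A(d+g)$ is determined by $A(d)$ and $v(g)$. So in each case it suffices to list the generated substructure and check that levels and values of $v$ are preserved.

(a) We may assume that $a\notin\Gamma(S)$. Then $a$ is at infinite distance from every element of $\Gamma(S)$, and similarly for $a'$ and $f(\Gamma(S))$. Thus $a+k\mapsto a'+k$, for $k\in\Zz$, extends $f$ on the sort $\Gamma$. The other new elements of $\la S,a\ra$ have the form $0_\eta$ or $t|\eta$, with $\eta\in a+\Zz$ and $t\in G(S)$. Their sums, levels and values are computed from $S$ and the order on $\Gamma$, using (P1).

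(b) The structure $\la S,a\ra$ has $\Gamma$-part $\Gamma(S)$ and $G$-part $G(S)\cup(a+G(S))$. Its $D$-part consists of the translates of points of $D(S)$ by elements of this $G$-part. Indeed, $a=a+0_{\ell(a)}$, and
\[
(a+t)+(a+t')=0_{\ell(a)}+t+t'\in G(S).
\]
By hypothesis, $a+t\mapsto a'+f(t)$ preserves $\ell$ and $v$.

(c) The new elements are the points $a+t$, where $t\in G(S)$ has level $\ell(a)$. The difference of two of them lies in $G(S)$. Send $a+t$ to $a'+f(t)$.
\end{proof}

The hypothesis in (b), that the values $v(a+t)$ lie in $S$, is easy to arrange.

\begin{remark}\label{onevalue}
Let $g\in G$ with $\ell(g)\in\Gamma(S)$. If $t,t'\in G(S)$ and $v(g+t)<v(g+t')$ then, by (P2), $v(g+t)=v(t+t')\in\Gamma(S)$. So at most one of the values $v(g+t)$, with $t\in G(S)$, lies outside $\Gamma(S)$.

Suppose we adjoin this value to $S$. For the new elements of $G$ we have
\[
v(g+t|\eta)=\min\{v(g+t),\eta\},\qquad v(g+0_\eta)=\min\{v(g),\eta\},
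\]
and $v(g)=v(g+0_{\ell(g)})$. So no further values appear.
\end{remark}

\begin{proposition}\label{QE}
The theory $T$ has quantifier elimination.
\end{proposition}

\begin{proof}
Let $f:S\to\CN'$ be as in Lemma \ref{steps}, with $\CN'$ being $|N|^+$-saturated, and let $a\in\CN$. We extend $f$ to a substructure containing $a$.

If $a\in \Gamma$, the image of its cut is finitely satisfiable, because $\Gamma(S)$ is closed under $\pm 1$. So Lemma \ref{steps}(a) applies. In the remaining cases we may therefore assume that $\ell(a)\in\Gamma(S)$.

Let $a\in G$. By Remark \ref{onevalue} we may assume that $v(a+t)\in\Gamma(S)$ for all $t\in G(S)$. By saturation it is enough to satisfy the conditions of Lemma \ref{steps}(b) for finitely many $t_1,\dots,t_k$, with $k\ge 1$. Choose $t$ among them so that $\epsilon:=v(a+t)$ is maximal. By (P2),
\[
v(a+t_i)=\min\{\epsilon,v(t+t_i)\}\qquad\text{for all } i.
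\]
If $\epsilon=\ell(a)$ then $a=t|\epsilon\in S$, and there is nothing to do. Otherwise $a|(\epsilon+1)$ is an extension of $t|\epsilon$ that no $t_i$ extends. By (P3), all the $t_i$ properly extending $t|\epsilon$ then have the same truncation at level $\epsilon+1$. This quantifier-free fact is preserved by $f$. Hence $f(t|\epsilon)$ has an extension $h$ of level $f(\epsilon)+1$ that no $f(t_i)$ extends. Any extension $a'$ of $h$ of level $f(\ell(a))$ satisfies
\[
v(a'+f(t_i))=\min\{f(\epsilon),v(f(t)+f(t_i))\},
\]
as required.

Finally, let $a\in D$. If some $e\in D(S)$ has level $\ell(a)$, it suffices to extend $f$ to $a-e\in G$. If not, use (P4) and Lemma \ref{steps}(c).
\end{proof}

\subsection{VC-minimality}
Let $T_0$ be the theory of the one-sorted structure with universe $\Gamma\sqcup D$ and all the relations that are $\0$-definable in $\CM$. Every element of $G$ of positive level is a difference of two points of $D$. So $G$ is an imaginary sort for $T_0$, and $T_0$ and $T$ have the same definable subsets of the powers of $\Gamma\sqcup D$.

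\begin{proposition}\label{VC}
The theory $T_0$ is VC-minimal.
\end{proposition}

\begin{proof}
We take as balls:
\begin{enumerate}
\item the three sets $\Gamma$, $A$ and $B$;
\item the sets $\{x\in X:\ell(x)\le\gamma\}$, where $X$ is one of these three sets and $\gamma\in\Gamma$;
\item the sets $\{x\in D_{\ell(e)}: v(x-e)\ge\delta\}$, where $e\in D$ and $1\le\delta\le\ell(e)$.
\end{enumerate}
Two balls of the third kind are nested or disjoint by (P2). Each of them lies in a single level, and inside $A$ or inside $B$ by (P4). It follows that any two balls are nested or disjoint.

Let $\CN\models T$, and let $a,a'\in\Gamma\sqcup D$ be points of an elementary extension that lie in the same balls with parameters in $\CN$. By compactness it suffices to show that $\tp(a/N)=\tp(a'/N)$. The two points lie in the same one of $\Gamma,A,B$, and their levels realise the same cut over $\Gamma(\CN)$. If they lie in $\Gamma$, or if their levels are not in $\CN$, we conclude by Lemma \ref{steps}(a),(c) and quantifier elimination.

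Suppose, then, that $a,a'\in D_\gamma$ with $\gamma\in\Gamma(\CN)$. Fix $e\in D_\gamma(\CN)$ and put $g=a-e$ and $g'=a'-e$. Let $t\in G(\CN)$ and $\delta\in\Gamma(\CN)$, with $1\le\delta\le\min\{\gamma,\ell(t)\}$. Choose $\tilde t\in G_\gamma(\CN)$ extending $t|\delta$. Then
\[
v(g+t)\ge\delta\iff v(a-(e+\tilde t))\ge\delta,
\]
and the same holds for $g'$ and $a'$. So $v(g+t)$ and $v(g'+t)$ realise the same cut over $\Gamma(\CN)$. Thus either they are equal and lie in $\CN$, or neither of them lies in $\CN$.

If the second case occurs then, by Remark \ref{onevalue}, the values in question are two fixed elements $\epsilon$ and $\epsilon'$, independent of $t$. In that case first extend the identity of $\CN$ by $\epsilon\mapsto\epsilon'$, using Lemma \ref{steps}(a). Now Remark \ref{onevalue} and Lemma \ref{steps}(b) allow us to extend by $g\mapsto g'$. The resulting embedding sends $a=e+g$ to $a'$, so the two types are equal.
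\end{proof}

\section{No amalgamation}\label{sec-types}

In this section $\CU$ is a monster model of $T$. Tuples are finite, and are taken from an elementary extension of $\CU$.

For a tuple $u$, let $\lambda(u)$ be the largest level of a coordinate of $u$, or $0$ if $u$ is empty. For a non-empty tuple $b$, let $\mu(b)$ be the least of the following values:
\begin{enumerate}
\item the levels of the coordinates of $b$;
\item the values $v(g)$, for coordinates $g\in G$;
\item the values $v(d-e)$, for coordinates $d,e\in D$ of the same level.
\end{enumerate}
Both $\lambda$ and $\mu$ are $\0$-definable functions. We call $b$ \emph{far} if it is empty or $\mu(b)>\Gamma(\CU)$. We will show that far tuples account for all definable types.

\subsection{Far tuples}

\begin{lemma}\label{far}
For every formula $\phi(x,u)$ there are $\0$-formulas $\theta_i(x)$ and $\psi_i(u)$, for $i<n$, such that for every far tuple $b$ and every $m\in\CU$,
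\[
\models\phi(b,m)\leftrightarrow\bigvee_{i<n}\big(\theta_i(b)\wedge\psi_i(m)\big).
\]
In particular, the type of a far tuple over $\CU$ is $\0$-definable, and such types have only finitely many $\phi$-definitions.
\end{lemma}

\begin{proof}
We may assume that $x$ is non-empty. Let $\Pi(x,u)$ be the partial type
\[
\{\mu(x)>\lambda(u)+k: k\in\Nn\}.
\]
It holds of $(b,m)$ whenever $b$ is far and $m\in\CU$. We claim that if $\Pi(b,m)$ holds then $\tp(b,m)$ is determined by $\tp(b)$ and $\tp(m)$. The lemma follows from the claim by compactness.

Let $P=\{n,0_n:n\in\Nn\}$ be the substructure generated by $\0$. Call $\gamma\in\Gamma$ \emph{high} if $\gamma\ge\mu(b)-k$ for some $k\in\Nn$. Call $g\in G$ high if $v(g)$ is high, in which case $\ell(g)$ is high too. Call a point of $D$ high if it has the form $d+g$, where $d$ is a coordinate of $b$ and $g\in G_{\ell(d)}$ is high. By (P2) and the definition of $\mu$, the high elements together with $P$ form a substructure containing $b$. So every element of $\la b\ra\setminus P$ is high.

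Every element of $\la m\ra$ has level at most $\lambda(m)+k$ for some $k\in\Nn$, and this is less than every high element of $\Gamma$. So if $g\in G$ is high and $t\in G(\la m\ra)$, then $g|\ell(t)=0_{\ell(t)}$, and hence $g+t=t$. Translations and differences with one high argument and one argument in $\la m\ra$ take their default values, since the levels differ. Thus
\[
\la b,m\ra=\la b\ra\cup\la m\ra,\qquad \la b\ra\cap\la m\ra=P,
\]
and the structure on the union is determined by the structures on the two parts. The claim now follows from Proposition \ref{QE}.
\end{proof}

\subsection{Definable branches}
A \emph{branch} is a subset of $G(\CU)$ that is closed under truncation and has exactly one element of each level.

\begin{lemma}\label{branch}
The only definable branch is $\{0_\gamma:\gamma\in\Gamma(\CU)\}$.
\end{lemma}

\begin{proof}
Let $X$ be a branch defined over a tuple $m\in\CU$, and suppose that it has a non-zero element. Then it has a non-zero element $s$ of some level $\delta>\lambda(m)$. Let $g$ and $g'$ be the two extensions of $s$ of level $\delta+1$. Exactly one of them is in $X$. We show that they have the same type over $m$, which is a contradiction.

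Let $S=\la m,\delta,v(s)\ra$. Every $t\in G(S)$ either has level at most $\lambda(m)$ or is a zero $0_\eta$. In the first case $g+t=s+t=g'+t$. In the second case
\[
v(g+t)=\min\{v(s),\eta\}=v(g'+t),
\]
because $v(s)<\delta$. So $v(g+t)=v(g'+t)$ for all $t\in G(S)$. By Remark \ref{onevalue} we may enlarge $S$ so that these values lie in $\Gamma(S)$, keeping the equalities. By Lemma \ref{steps}(b) and quantifier elimination, $g$ and $g'$ have the same type over $S$.
\end{proof}

We can now describe all definable types.

\begin{proposition}\label{classify}
The type $\tp(b/\CU)$ is definable if and only if the coordinates of $b$ outside $\CU$ form a far tuple.
\end{proposition}

\begin{proof}
The right-to-left direction follows from Lemma \ref{far}, treating the coordinates in $\CU$ as additional parameters. For the converse, suppose that $\tp(b/\CU)$ is definable. Then every element of $\la\CU,b\ra$ has a definable type over $\CU$. We examine these elements sort by sort.

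Let $\delta\in\Gamma$ have a definable type. The set $\{\gamma\in\Gamma(\CU):\gamma\le\delta\}$ is definable and non-empty. If it is bounded then, by (P5), it has a maximum $\gamma$. In that case $\gamma\le\delta<\gamma+1$, so $\delta=\gamma$. Hence either $\delta\in\CU$ or $\delta>\Gamma(\CU)$.

Let $g\in G$ have a definable type, and let
\[
X=\{t\in G(\CU): g\text{ extends } t\}.
\]
The set $X$ is definable and contains $0_0$. Suppose that $t\in X$ has level $\delta<\ell(g)$. Both extensions of $t$ of level $\delta+1$ lie in $\CU$, so one of them is in $X$. By (P5), $X$ therefore has an element of every level $\delta\in\Gamma(\CU)$ with $\delta\le\ell(g)$. If $\ell(g)\in\CU$, it follows that $g\in\CU$. Otherwise $\ell(g)>\Gamma(\CU)$ and $X$ is a definable branch. Lemma \ref{branch} then gives $v(g)>\Gamma(\CU)$.

Let $d\in D$ have a definable type. If $\ell(d)\in\CU$, choose $e\in D(\CU)$ of that level. The previous paragraph gives $d-e\in\CU$, so $d\in\CU$.

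Thus every coordinate of $b$ outside $\CU$ has level greater than $\Gamma(\CU)$. Consider such a coordinate in $G$, or the difference of two such coordinates of the same level in $D$. This is an element $g\in G$ with a definable type and with $\ell(g)>\Gamma(\CU)$, so $v(g)>\Gamma(\CU)$. These are exactly the conditions defining a far tuple.
\end{proof}

\begin{corollary}\label{UDDT}
The theories $T$ and $T_0$ have uniform definability of definable types.
\end{corollary}

\begin{proof}
Fix $\phi(x,u)$. There are finitely many ways to split $x$ as $x_0x_1$. For each of them apply Lemma \ref{far} to $\phi$, with $x_1$ as the far variables and $x_0u$ as the parameters. This gives finitely many formulas $\psi(u,x_0)$. By Proposition \ref{classify}, the $\phi$-definition of any definable type is an instance of one of them. A finite list of formulas can be merged into one by adding parameters that select the case. If $x$ and $u$ range over $\Gamma\sqcup D$ then so does $x_0$, and the statement for $T_0$ follows.
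\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the theory $T_0$. In view of Proposition \ref{VC} and Corollary \ref{UDDT}, it remains to exhibit the two types. Let
\begin{align*}
p(x)&=\{x\in\Gamma\}\cup\{x>\gamma:\gamma\in\Gamma(\CU)\},\\
q_1(x,y)&=p(x)\cup\{y\in A,\ \ell(y)=x\},\\
q_2(x,z)&=p(x)\cup\{z\in B,\ \ell(z)=x\}.
\end{align*}
These are consistent by (P4). They determine complete types over $\CU$, by Lemma \ref{steps}(a),(c) and quantifier elimination. Their realisations are far, so all three types are definable.

Let $(\gamma,a,b)$ realise $q_1\cup q_2$. None of $\gamma,a,b$ lies in $\CU$. The points $a\in A$ and $b\in B$ have the same level, so $v(a-b)=0$ by (P4). Hence $(\gamma,a,b)$ is not far. By Proposition \ref{classify}, its type over $\CU$ is not definable.
\end{proof}

\begin{remark}
The proof of Corollary \ref{UDDT} gives more. Discard those formulas $\psi(u,x_0)$ that do not arise from any far tuple. Every instance of each remaining formula is then the $\phi$-definition of a definable type. So the canonical parameters of the $\phi$-definitions of definable types form a definable set. The same argument applies to finitely many formulas at once. In the terminology of \cite{HL}, the spaces of definable types of $T_0$ are therefore strictly pro-definable, even though amalgamation fails.
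\end{remark}

\section{The weakly o-minimal case}\label{sec-wom}

Now let $\CU$ be a monster model of a weakly o-minimal theory, and let $\CV\succ\CU$ be $|\CU|^+$-saturated. A tuple or a set is \emph{small} if its size is less than the degree of saturation of $\CU$. As usual, the language is small.

The proof adds one element at a time. If the two sides of the amalgamation problem interact, they do so through a definable cut, and we place the new element next to that cut. If they do not interact, the amalgam is unique, and its definability follows from compactness.

\begin{lemma}\label{onestep}
Let $b,d$ be small tuples from $\CV$ and let $c\in\CV$. Assume that $\tp(bc/\CU)$ and $\tp(bd/\CU)$ are definable. Then there is $c'\models\tp(c/\CU b)$ such that $\tp(bdc'/\CU)$ is definable.
\end{lemma}

\begin{proof}
Let $\pi(z)=\tp(c/\CU b)$. The convex components of a definable unary set are definable over the same parameters. Hence the realisations of $\pi$ in $\CV$ form a convex set.

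Suppose first that $\pi$ has more than one extension to $\CU bd$. By weak o-minimality there are a $\CU bd$-definable initial segment $I$ and realisations $c_1\in I$ and $c_2\notin I$ of $\pi$. Let $r(z)$ consist of the formulas over $\CU bd$ that hold on some non-empty final segment of $I$. By weak o-minimality, $r$ is a complete type. Every formula of $\pi$ holds on $[c_1,c_2]$, and hence on $I\cap[c_1,\infty)$. So $\pi\subseteq r$. Let $c'\models r$.

For a formula $\phi(z,b,d,u)$ and $m\in\CU$, the statement $\phi(z,b,d,m)\in r$ is expressed by a formula in $m$ with parameters from $\CU bd$, and this formula does not depend on $m$. Since $\tp(bd/\CU)$ is definable, the set of $m\in\CU$ satisfying it is definable in $\CU$. So $\tp(bdc'/\CU)$ is definable.

Suppose now that $\pi$ has a unique extension to $\CU bd$, and take $c'=c$. Fix $\phi(z,b,d,u)$ and let
\[
Y=\{m\in\CU:\ \models\phi(c,b,d,m)\}.
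\]
For each formula $\psi(z,b,w)$ with no further parameters, let $Y_\psi$ be the set of $m\in\CU$ for which there is $n\in\CU$ with
\[
\models\psi(c,b,n)\qquad\text{and}\qquad\models\forall z\,\big(\psi(z,b,n)\to\phi(z,b,d,m)\big).
\]
The first condition is definable in $\CU$ because $\tp(bc/\CU)$ is definable, and the second because $\tp(bd/\CU)$ is. So $Y_\psi$ is definable in $\CU$. Clearly $Y_\psi\subseteq Y$. Since $\pi$ implies $\tp(c/\CU bd)$, compactness gives $Y=\bigcup_\psi Y_\psi$.

The same argument applies to $\neg\phi$. Thus both $Y$ and its complement are unions of a small number of definable sets. By the saturation of $\CU$, finitely many of these sets cover $\CU^{|u|}$. Therefore $Y$ is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wom}]
Let $q_1(x,y)$ and $q_2(x,z)$ be as in Definition \ref{AP}, with $z=(z_i)_{i<\kappa}$, and let $(a,d)\models q_1$. We choose elements $c_i\in\CV$ by induction so that, for every $i\le\kappa$,
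\begin{enumerate}
\item $(a,c_{<i})$ realises the restriction of $q_2$ to $(x,z_{<i})$;
\item $\tp(a\,d\,c_{<i}/\CU)$ is definable.
\end{enumerate}
Both conditions hold for $i=0$. They are preserved at limit stages, since each formula involves only finitely many variables.

Given $c_{<i}$, choose $c$ such that $(a,c_{<i},c)$ realises the restriction of $q_2$ to $(x,z_{\le i})$. Apply Lemma \ref{onestep} with $b=(a,c_{<i})$, and let $c_i=c'$. At the end, $\tp(a,d,c_{<\kappa}/\CU)$ is a definable type containing $q_1\cup q_2$.
\end{proof}

The first case of Lemma \ref{onestep} uses the fact that the realisations of a $1$-type form a convex set, which need not hold in an ordered dp-minimal theory. We do not know the answer to the following.

\begin{question}
Does every dp-minimal expansion of a linear order have amalgamation of definable types?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adler}
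H. Adler, \emph{Theories controlled by formulas of Vapnik--Chervonenkis codimension 1}, preprint, 2008.

\bibitem{CS}
A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1202.2650.

\bibitem{CHY}
P. Cubides Kovacsics, M. Hils and J. Ye, \emph{Beautiful pairs}, arXiv:2112.00651. The question is numbered as in the version cited in \cite{HM}.

\bibitem{CY}
P. Cubides Kovacsics and J. Ye, \emph{Tame pairs, definable types and pro-definability}, preprint, 2019.

\bibitem{DGL}
A. Dolich, J. Goodrick and D. Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Formal Logic 52 (2011), 267--288.

\bibitem{HM}
M. Hils and R. Mennuni, \emph{Some definable types that cannot be amalgamated}, arXiv:2207.09787.

\bibitem{HL}
E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Annals of Mathematics Studies 192, Princeton University Press, 2016.

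\bibitem{MMS}
D. Macpherson, D. Marker and C. Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. 352 (2000), 5435--5483.

\bibitem{Poizat}
B. Poizat, \emph{Paires de structures stables}, J. Symbolic Logic 48 (1983), 239--249.

\end{thebibliography}

\end{document}
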